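\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Asymptotically exact reduction of the three-band model for copper oxides to the t-J model at finite hole density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The three-band model of a CuO$_2$ plane is studied in the thermodynamic limit, with the oxygen level near the upper copper level. No expansion is made in the ratio of the hybridization $t$ to the splitting $2\Delta$ of these levels, and no magnetic order is assumed. It is proved that for small hole density $x$ and $J/t=O(x^2)$ the ground-state energy per cell equals that of the nearest-neighbor t-J model, apart from a linear function of $x$ and an error $O(tx^{2+\alpha})$ with $\alpha>0$. The kinetic and exchange energies that are retained are of order $tx^2$ and $J$. A corresponding statement holds for the grand potential up to the degeneracy temperature of the holes. The hopping integral is $t^2/(2\sqrt{\Delta^2+12t^2})$, and no other value gives this accuracy.
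\end{abstract}

\section{Introduction}

Holes in a CuO$_2$ plane are commonly described by the three-band model of Emery \cite{Em}. Zhang and Rice \cite{ZR} argued that a doped hole binds a copper spin into a singlet, which then behaves as a vacancy of the t-J model. The accuracy of this replacement has been debated ever since.

Emery and Reiter \cite{ER} solved the problem of one hole on a ferromagnetic background. Zhang \cite{Zh} used nonorthogonal singlets to build three-band eigenstates from single-band ones. His construction applies when the $d^8$ state is only virtual and the $d^{10}$ state, and with it the superexchange, is dropped.

Belinicher and Chernyshev \cite{BC} treated the case in which the oxygen level is close to the $d^8$ level. They expanded in the intersite matrix elements of Wannier orbitals, obtained a generalized t-J model, and added the exchange term separately. They tested the result for one hole on a ferromagnetic background. They left open the size of the corrections on other backgrounds, and also whether states outside the singlet band could have lower energy.

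Later reductions included oxygen-oxygen hopping and further interactions \cite{BCP,ASB,FJR}. They are truncated expansions without a bound on the remainder. At finite doping, Jiang, Scalapino and White \cite{JSW} and Lange, Tirpitz and Bohrdt \cite{LTB} derived single-band models numerically and found sizable density-assisted hopping. Rigorous effective Hamiltonians are available for expansions about the atomic limit \cite{DFF,BDL}, and Miyao \cite{Mi} has compared the free energies of the Hubbard and Heisenberg models at half filling. These methods do not by themselves eliminate the oxygen states, because the overlap of neighboring singlets is a fixed number. We know of no earlier proof of the Zhang-Rice reduction at nonzero hole density with superexchange included.

Here we give such a proof in the parameter region of \cite{BC}. The small quantities are the hole density $x$ and $\sqrt{J/t}$. When they are comparable, hole motion and exchange compete \cite{EKL}. We do not solve either model. Instead we convert any low-energy state of one model into a state of the other with almost the same energy, hole number and entropy.

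The argument has three parts. In Section 2 we state the result and derive relations valid on every spin background, including a bound on the number of close pairs of holes. In Section 3 we remove the close pairs at small cost and convert the remaining holes one at a time. In Section 4 we obtain consequences for observables and compare our hopping integral with that of \cite{BC}.

The elimination of the $d^{10}$ states, which produces $J$, is carried out in the Appendix.

\section{Exact relations for the three-band model on an arbitrary spin background}

\subsection{The Hamiltonians and the main result}

Copper sites $l$ form a square torus $\Lambda$ with unit spacing, and oxygen sites $m$ lie at the midpoints of the bonds. Distances are taken in the maximum norm. A copper site has the states $0,\uparrow,\downarrow,2$, labelled by their hole content. In terms of Hubbard operators put $D_{l\sigma}=2\sigma X_l^{-\sigma,2}$ with $\sigma=\pm\frac12$, and $n_l=X^{22}_l$.

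The t-J model has only the copper states $\uparrow,\downarrow,2$, the last being its vacancy. Its Hamiltonian is $\tau K+H_J$, where
\begin{equation}
\begin{gathered}
K=\sum_{\av{ll'}}K_{ll'},\qquad
K_{ll'}=n_l+n_{l'}-\sum_\sigma(D^\dagger_{l\sigma}D_{l'\sigma}+{\rm h.c.}),\\
H_J=J\sum_{\av{ll'}}{\bf S}_l\cdot{\bf S}_{l'} .
\end{gathered}
\end{equation}
Each bond is counted once. The operator $K$ is the usual projected hopping, measured from the bottom of the band, and $K_{ll'}\ge0$.

We take $t=1$. The three-band Hamiltonian is
\begin{equation}
\begin{split}
H={}&\epsilon^0_d\sum_l n^d_l+\epsilon^0_p\sum_m n^p_m
+U_d\sum_l n^d_{l\uparrow}n^d_{l\downarrow}
+U_p\sum_m n^p_{m\uparrow}n^p_{m\downarrow}\\
&+V\sum_{\av{lm}}n^d_ln^p_m
+\sum_{\av{lm}\sigma}(d^\dagger_{l\sigma}p_{m\sigma}+{\rm h.c.}).
\end{split}
\end{equation}
Define $\bar\epsilon$ and $\Delta$ by $\bar\epsilon+\Delta=\epsilon_d^0+U_d$ and $\bar\epsilon-\Delta=\epsilon_p^0+2V$. The large parameter is $U=U_d-\Delta>0$. Put
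\begin{equation}\label{par}
R=\sqrt{\Delta^2+12},\quad \tau=\frac1{2R},\quad J=\frac8{U^3},\quad
\mu_0=\bar\epsilon-R-\frac{R+9\Delta}{2RU}.
\end{equation}
In both models $N$ is the number of holes in excess of one per cell.

To probe the spins we add to both models a term $H_S=\sum_l\Phi_l$. Here $\Phi_l$ is any Hermitian polynomial in the copper spins within a distance $r_0\ge1$ of $l$, periodic in $l$. For a Hamiltonian $Y$ let
\[
\omega(Y)=-\lim_{|\Lambda|\to\infty}\frac T{|\Lambda|}\ln{\rm Tr}\,e^{-Y/T},
\]
with the trace taken over all fillings. At $T=0$ this is the lowest energy per cell.

\medskip\noindent{\bf Theorem.} {\it Fix a real $\Delta$, $U_p\ge0$, $V\ge0$ and $r_0$. There are positive constants $\alpha,C,\eta_0$ such that, whenever $\eta\le\eta_0$ and
\[
|\mu|\le\eta,\qquad 0\le T\le\eta,\qquad J\le\eta^2,\qquad \|\Phi_l\|\le\eta^2,
\]
one has
\begin{equation}\label{main}
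\big|\,\omega\big(H+H_S-(\mu_0+\mu)N\big)-e_0
-\omega\big(\tau K+H_J+H_S-\mu N\big)\big|\le C\eta^{2+\alpha}.
\end{equation}
The number $e_0$ does not depend on $\mu$, $T$ or $H_S$.}
\medskip

Below, $C$ and $c$ denote positive constants depending only on $\Delta,U_p,V,r_0$. The side of the torus is at least 100 times every length that we introduce. All density matrices commute with $N$.

\subsection{Positive form of the Hamiltonian}

Let $N_d=\sum_ln_l$, $N_p=\sum_mn_m^p$ and $N_0=\sum_lX^{00}_l$, so that $N=N_d+N_p-N_0$. Since $d_{l\sigma}=X_l^{0\sigma}+D_{l\sigma}$, we have
\begin{equation}\label{split}
\begin{gathered}
H=\epsilon_d^0|\Lambda|+\bar\epsilon N+UN_0+H_{pd}+\Gamma+\Gamma^\dagger,\qquad
\Gamma=\sum_{\av{lm}\sigma}p^\dagger_{m\sigma}X^{0\sigma}_l,\\
H_{pd}=\Delta(N_d-N_p)+\sum_{\av{lm}\sigma}(p^\dagger_{m\sigma}D_{l\sigma}+{\rm h.c.})+H_C,\\
H_C=U_p\sum_mn^p_{m\uparrow}n^p_{m\downarrow}+V\sum_{\av{lm}}(n_l-X_l^{00})n^p_m .
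\end{gathered}
\end{equation}
Until the end of Section 3 we work in the sector $N_0=0$, where $H_C\ge0$. A ``hole'' now means a doped hole, that is, an oxygen hole or a copper site in the state 2. The hole energies of the two models are
\[
\E_3=H_{pd}+RN,\qquad \E_1=\tau K .
\]
The Appendix shows that
\begin{equation}\label{red}
\begin{split}
&\omega\big(H+H_S-(\mu_0+\mu)N\big)\\
&\qquad=e_0+\omega(\E_3+H_J+H_S-\mu N+H')+O(\eta^{8/3}),
\end{split}
\end{equation}
where $H'$ conserves $N$ and in every state
\begin{equation}\label{rem}
|\av{H'}|\le CU^{-1}\sqrt{\av N\av{\E_3}}+CU^{-2}\av N .
\end{equation}

We complete a square, in the manner of Brandt and Giesekus \cite{BG}. With $\kappa=1/(R-\Delta)=(R+\Delta)/12$,
\begin{equation}\label{sos}
\E_3=\kappa^{-1}\sum_{m\sigma}u^\dagger_{m\sigma}u_{m\sigma}+\kappa K+H_C,\qquad
u_{m\sigma}=p_{m\sigma}+\kappa(D_{l\sigma}+D_{l'\sigma}),
\end{equation}
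where $l,l'$ are the two neighbors of $m$. To check this, note that $\sum_\sigma D^\dagger_{l\sigma}D_{l\sigma}=2n_l$, and hence
\begin{equation}\label{DD}
\sum_{\av{ll'}\sigma}(D_{l\sigma}+D_{l'\sigma})^\dagger(D_{l\sigma}+D_{l'\sigma})=12N_d-K .
\end{equation}
All three terms of (\ref{sos}) are nonnegative, at every filling and for every spin state.

We shall use the slave-fermion representation in first-quantized form. A configuration lists the positions of the labelled holes $1,\dots,N$, the spins of the oxygen holes, and the spins of the copper sites without a hole. Two holes never share a copper site. Wave functions are antisymmetric in the labels. Then $K=\sum_ik_i$ and $\E_3=\sum_ih_i+H_C$. Here $k_i$ and $h_i$ are the one-hole operators $k$ and $h$ acting on hole $i$, with moves onto occupied copper sites omitted.

\subsection{The one-hole problem}

Write a one-hole vector as $\psi=(f,p)$, according to whether the hole is on copper or on oxygen. The component $f$ is a one-hole vector of the t-J model with arbitrary spins. Let $A=\sum_{\av{lm}\sigma}p^\dagger_{m\sigma}D_{l\sigma}$. By (\ref{sos}) and (\ref{DD}),
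\begin{equation}\label{one}
A^\dagger A=12-k,\qquad
\av{\psi,h\psi}=\kappa\av{f,kf}+\kappa^{-1}\|u\|^2,\qquad u=p+\kappa Af .
\end{equation}
Each eigenvalue $k$ therefore gives the levels $\pm\sqrt{R^2-k}$ of $H_{pd}$. This is Zhang's correspondence \cite{Zh} at finite $\Delta$, and it contains the ferromagnetic solution of \cite{BC}.

The map between the exact eigenvectors has infinite range. We use instead the local map
\[
Gf=\sqrt z\,(f,-\kappa Af),\qquad z=\frac1{1+12\kappa^2}=\frac{R-\Delta}{2R}.
\]
Note that $\tau=z\kappa$. Neither $G$ nor $G^\dagger$ raises the energy, and the norm they lose is bounded by the energy:
\begin{align}
G^\dagger hG&=\tau k,& 1-G^\dagger G&=\kappa\tau k,\label{G1}\\
\tau GkG^\dagger&\le h,& 0\le1-GG^\dagger&\le2\kappa h.\label{G2}
\end{align}

The identities (\ref{G1}) follow at once from (\ref{one}), and they show that $\|G\|\le1$. For (\ref{G2}) put $y=12-k$. Then $G^\dagger\psi=\sqrt z\,[(1+\kappa^2y)f-\kappa A^\dagger u]$, so that
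\[
\sqrt{\tau k}\,G^\dagger\psi=\mathcal L\binom{\sqrt{\kappa k}\,f}{u/\sqrt\kappa},\qquad
\mathcal L=z\big(1+\kappa^2y,\ -\kappa^2\sqrt k\,A^\dagger\big).
\]
We have $\mathcal L\mathcal L^\dagger=z^2(1+2\kappa^2y+12\kappa^4y)\le1$ because $y\le12$. This gives the first inequality. For the second, write $\psi=Gf/\sqrt z+(0,u)$. Then
\[
\av{\psi,(1-GG^\dagger)\psi}\le\frac2z\av{f,(1-G^\dagger G)f}+2\|u\|^2=2\kappa\av{\psi,h\psi}.
\]

The maps $G$ for different holes do not commute when the holes are close. We must therefore control close pairs.

\subsection{The number of close pairs}

Let $\nu(r)$ be the number of holes that have another hole within distance $r$. We will show that in either model, with $\E=\E_1$ or $\E_3$, every state satisfies
\begin{equation}\label{pairs}
\av{\nu(r)}\le C_1r^2\av{\E},\qquad r\ge1 .
\end{equation}
The absence of a logarithmic factor will be essential.

The main step concerns a square $Q$ of $3s\times3s$ copper sites. Let $K_Q$ be the sum of $K_{ll'}$ over its bonds. On states with $n\ge2$ copper holes in $Q$,
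\begin{equation}\label{box}
K_Q\ge c\,n/s^2 .
\end{equation}
For free fermions this is the local exclusion principle of Dyson and Lenard \cite{DL}. Bounds on the total energy of the infinite-$U$ model were given in \cite{Be}. The difficulty in (\ref{box}) is that an exchange of two holes also permutes the spins, and this can hide the Fermi sign. We use the three-leg exchange of Levin and Wen \cite{LW} and count paths as in \cite{DS}.

\medskip\noindent{\it Proof of (\ref{box}).}
Regard the spins and the labelled holes in $Q$ as tiles. Let $P_\beta$ swap the two tiles on a bond $\beta$, and let $I_\beta$ indicate that $\beta$ carries at least one hole. On antisymmetric functions $K_\beta=(1-P_\beta)I_\beta$. Take such a function $\psi$ of unit norm. Let $\mathcal D$ be the sum of $|\psi(\xi)-\psi(\xi')|^2$ over the unordered pairs of configurations related by one swap that involves hole 1 or hole 2. By symmetry in the labels,
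\begin{equation}\label{Dn}
\mathcal D\le4\av{K_Q}/n .
\end{equation}

Divide $Q$ into nine blocks of side $s$. Choose $a_1$, $a_2$, $a_3$ in the left-middle, right-middle and top-middle blocks, and $o$ in the central block. Join $a_1$ and $a_2$ to $o$ by legs that run first vertically and then horizontally. Join $a_3$ to $o$ by a leg that runs first horizontally and then vertically. The three legs meet only at $o$.

Start from a configuration $\xi$ with hole 1 at $a_1$ and hole 2 at $a_2$. By successive swaps along the legs, move hole 1 to $a_3$, then hole 2 to $a_1$, then hole 1 to $a_2$. Call the tile initially at $o$ the first tile, and the one just above it the second. The three trips act as follows:
\begin{itemize}
\item the first tile is pushed into leg 1, and the second comes to $o$;
\item the second tile is pushed into leg 2, and the first returns to $o$;
\item the first tile is pushed to the site above $o$, and the second returns to $o$.
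\end{itemize}
Each leg is traversed once in each direction, so all other tiles are restored. The net result is the exchange of holes 1 and 2, together with the swap $P_{o+}$ on the bond above $o$. The final amplitude is thus $-\psi(P_{o+}\xi)$. The path has at most $Cs$ steps, and so
\[
|\psi(\xi)+\psi(P_{o+}\xi)|^2\le Cs\sum_{\rm steps}|\psi(\xi')-\psi(\xi'')|^2 .
\]

Sum this over $a_1,a_2,a_3,o$ and $\xi$. The path consists of twelve straight pieces. Suppose that a given swap occurs in a given piece. The position of the resting hole fixes two of the eight coordinates of $a_1,a_2,a_3,o$. The line along which the other hole moves fixes a third. At most $s^5$ choices remain, and each determines $\xi$. The right side thus sums to at most $Cs^6\mathcal D$. The left side is independent of $a_3$, which takes $s^2$ values.

Let $\chi$ indicate that holes 1 and 2 lie in the left-middle and right-middle blocks. Repeating the argument with the bottom-middle block and the bond below $o$, we obtain
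\begin{equation}\label{swap}
\sum_o\sum_\pm\|(1+P_{o\pm})\chi\psi\|^2\le Cs^4\mathcal D .
\end{equation}

On the other hand,
\[
\sum_\pm\big[(1+P_{o\pm})+(1-P_{o\pm})I_{o\pm}\big]\ge1 .
\]
Indeed, each bracket is at least $2I_{o\pm}$, which settles the sector with a hole on one of the three sites. On three spins $\frac12$ the eigenvalues of $P_{o+}+P_{o-}$ are $2$ and $\pm1$, which settles the other sector. The operator $\chi$ commutes with all these terms, and $(1+P)^2=2(1+P)$. Summing over $o$ and using (\ref{swap}) gives
\begin{equation}\label{chi}
\|\chi\psi\|^2\le Cs^2\mathcal D+2s^{-2}\av{K_Q}.
\end{equation}

It remains to remove $\chi$. Let $\varphi(a,a')$ be the norm of the part of $\psi$ with holes 1 and 2 at $a$ and $a'$. By the triangle inequality, the Dirichlet form of $\varphi$ under bond swaps is at most $\mathcal D$. On any finite connected graph the process of random bond swaps has the same spectral gap as the random walk \cite{CLR}. On $Q$ this gap is at least $c/s^2$. Hence $\varphi$ differs from a constant by at most $Cs^2\mathcal D$ in squared norm. Since $\chi$ selects at least $1/81$ of all pairs $(a,a')$,
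\[
1=\|\varphi\|^2\le C\big(\|\chi\psi\|^2+s^2\mathcal D\big).
\]
Now (\ref{Dn}), (\ref{chi}) and $n\le9s^2$ give (\ref{box}).

\medskip\noindent{\it Proof of (\ref{pairs}).}
Let $\nu_{ab}(r)$ count the holes of type $a$ that have another hole of type $b$ within distance $r$. The types are $d$ (copper), $p$ (oxygen) and $*$ (either). Sum (\ref{box}) over all translates of $Q$, with $s=\lceil r\rceil$. Two sites within distance $r$ lie together in at least $4s^2$ translates, while a bond lies in at most $9s^2$. Therefore $\nu_{dd}(r)\le Cr^2K$. This proves (\ref{pairs}) for the t-J model. By (\ref{sos}) it also gives $\nu_{dd}(r)\le Cr^2\E_3$.

For oxygen holes, $\nu_{pb}(r)=\sum_{m\sigma}p^\dagger_{m\sigma}Z_mp_{m\sigma}$, where $Z_m$ indicates the presence of a hole of type $b$ within distance $r$ of $m$. Insert $p_{m\sigma}=u_{m\sigma}-\kappa(D_{l\sigma}+D_{l'\sigma})$. The Schwarz inequality and (\ref{sos}) give
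\begin{equation}\label{ptod}
\av{\nu_{pb}(r)}\le C\av{\E_3}+C\av{\nu_{db}(r+1)} .
\end{equation}
Also $\nu_{d*}(r)\le\nu_{dd}(2r)+\nu_{pd}(r)$, because copper holes more than $2r$ apart cannot share an oxygen partner. Apply (\ref{ptod}) with $b=*$, then this inequality, then (\ref{ptod}) with $b=d$. The result is $\av{\nu(r)}\le C\av{\E_3}+C\av{\nu_{dd}(2r+2)}$, and (\ref{pairs}) follows.
\medskip

At most $C|\Lambda|/r^2$ holes are not counted by $\nu(r)$. With $x=\av N/|\Lambda|$ and $e=\av\E/|\Lambda|$ we thus have $x\le C/r^2+Cr^2e$. Optimizing over $r$,
\begin{equation}\label{xe}
x\le C\sqrt e+C/|\Lambda| .
\end{equation}

\section{Reduction to the t-J model}

\subsection{Separation of the holes}

To {\it erase} a set of holes means to measure their positions and spins, remove them, and put an up spin on each copper site they occupied. Suppose that the erased holes are farther than 2 from the others. Then the energy of the others, averaged over the outcomes, is unchanged, since their operators $h_i$ or $k_i$ do not involve the affected sites.

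Erasing the close pairs at a fixed distance could cost, by (\ref{pairs}), a fixed multiple of the energy. A suitable choice of the distance does much better. There is a constant $\gamma$ with the following property. For any $0<\delta<1$ and any state $\rho$ of either model, a measurement followed by erasure produces a state $\rho'$ in which all holes are more than 20 apart, and
\begin{equation}\label{sep}
\av\E_{\rho'}\le(1+\delta)\av\E_\rho,\qquad
\av N_\rho-\av N_{\rho'}\le C\delta^{-\gamma}\av\E_\rho .
\end{equation}
The proof combines the IMS localization formula \cite{CFKS} with an iteration of the hole-filling type used in elliptic regularity theory \cite{Wi}.

Take $L\ge20$ and $b\ge4$. Let $\theta(r)$ equal $0$ for $r\le L$, equal $\pi/2$ for $r\ge bL/2$, and be linear in $\ln r$ in between. Let $r_i$ be the distance from hole $i$ to the nearest other hole, and put $\theta_i=\theta(r_i)$. For each set $B$ of labels define
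\[
\chi_B=\prod_{i\in B}\cos\theta_i\prod_{i\notin B}\sin\theta_i,\qquad \sum_B\chi_B^2=1 .
\]
Perform the measurement with operators $\chi_B$. It preserves antisymmetry within $B$ and within its complement. On averaging over $B$, the matrix element of $\E$ between configurations $\xi$ and $\xi'$ is multiplied by
\[
\sum_B\chi_B(\xi)\chi_B(\xi')=\prod_i\cos(\theta_i-\theta_i').
\]
This factor differs from 1 by at most $\frac12\sum_i(\theta_i-\theta'_i)^2$.

An off-diagonal element of $\E$ moves one hole $j$ by at most 1, so $|\theta_i-\theta_i'|\le C/(r_i\ln b)$. The difference vanishes unless $L-1\le r_i\le bL/2+1$ and hole $j$ is within $r_i+1$ of hole $i$. These conditions imply $r_i\ge r_j-1$ and $r_j\le bL$. The holes $i$ that satisfy them and have $r\le r_i<2r$ are at least $r$ apart and lie within $2r+1$ of hole $j$. Their number is therefore bounded by a constant. Summing over dyadic values of $r$ gives
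\[
\sum_i(\theta_i-\theta_i')^2\le\frac{C}{\ln^2b}\,\frac{{\bf 1}(r_j\le bL)}{\max(r_j,L)^2}.
\]
Put $\M(L)=\sup_{1\le r\le L}\av{\nu(r)}_\rho/r^2$. Each hole has a bounded number of moves, and there are $O(\ln b)$ dyadic ranges of $r_j$ between $L$ and $bL$. The measurement therefore raises the energy by at most $C_2\M(bL)/\ln b$, with $C_2$ independent of $b$ and $L$.

After the measurement, each hole outside $B$ is farther than $L$ from all other holes. Let $\rho'$ be the state obtained by erasing $B$. Let $\rho''$ be the state obtained by erasing the complement instead. Their energies add up to the energy after the measurement, so
\[
\av\E_{\rho'}+\av\E_{\rho''}\le\av\E_\rho+C_2\M(bL)/\ln b .
\]
Two holes within distance $L$ both belong to $B$ with certainty. Hence $\rho''$ has the same $\av{\nu(r)}$ as $\rho$ for $r\le L$, and (\ref{pairs}) gives $\av\E_{\rho''}\ge\M(L)/C_1$. Fix $b$ so that $\ln b\ge2C_1C_2$. Then
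\begin{equation}\label{gain}
\av\E_{\rho'}\le\av\E_\rho+\frac{\M(bL)-2\M(L)}{2C_1}.
\end{equation}

Let $L_j=20b^j$ and $q=\lceil\log_2(1/\delta)\rceil$. If $\M(L_{j+1})\le2\M(L_j)$ for some $0\le j<q$, choose $L=L_j$, and the energy does not increase. Otherwise
\[
\M(L_1)\le2^{1-q}\M(L_q)\le2\delta C_1\av\E_\rho ,
\]
and we choose $L=L_0$. In both cases (\ref{gain}) gives the first inequality in (\ref{sep}). The mean number of erased holes is at most $\av{\nu(L_q)}_\rho\le C_1L_q^2\av\E_\rho$. This gives the second inequality, with $\gamma=2\log_2b$.

\subsection{Transformation of the separated holes}

Put $\lambda=\ln(1/\eta)$ and let $\mathcal S$ denote the entropy. We will show that for any state $\rho$ of either model there is a state $\tilde\rho$ of the other model such that
\begin{equation}\label{tr}
\begin{gathered}
\tilde e\le(1+\delta)e,\qquad 0\le x-\tilde x\le C\delta^{-\gamma}e,\\
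\mathcal S(\rho)-\mathcal S(\tilde\rho)\le\big[2\lambda(x-\tilde x)+C\eta^2\big]|\Lambda|,\\
|\av{H_J+H_S}_{\tilde\rho}-\av{H_J+H_S}_\rho|\le C\eta^2\sqrt x\,|\Lambda| .
\end{gathered}
\end{equation}
Here $e,x$ and $\tilde e,\tilde x$ are the hole energies and hole numbers per cell, each in its own model.

First we complete $G$ and $G^\dagger$ to measurements. In the one-hole t-J space, let $\Theta_1,\Theta_2$ be the unitary operators that swap the hole with the spin to its right or above it. Put $F_a=\sqrt{\kappa\tau}\,(1-\Theta_a)$. By (\ref{G1}), $\sum_aF_a^\dagger F_a=1-G^\dagger G$. Each of the families
\[
\{G,\ F_1,\ F_2\},\qquad \{G^\dagger,\ F_1G^\dagger,\ F_2G^\dagger,\ 1-GG^\dagger\}
\]
therefore satisfies $\sum\Omega^\dagger\Omega=1$, the sum running over its members $\Omega$. The first family acts on the t-J space and the second on the three-band space. Each member involves only sites within distance 2 of the hole.

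Pass from $\rho$ to the state $\rho'$ of Section 3.1 and apply the appropriate measurement to every hole. Keep a hole if its outcome is the first member of the family, and erase it otherwise. All kept holes have received the same operator, so their wave function is antisymmetric. The average over the outcomes is the state $\tilde\rho$.

Since the holes of $\rho'$ are more than 20 apart, the operators belonging to different holes commute, and $H_C$ vanishes before and after the operation. When we compute the energy of hole $i$, the sum over the outcomes of all other holes gives the identity. The new energy is thus
\[
\sum_i\av{(G^\dagger hG)_i}_{\rho'}\qquad\text{or}\qquad\sum_i\av{(\tau GkG^\dagger)_i}_{\rho'} .
\]
The relations (\ref{G1}) and (\ref{G2}) apply to each term. To see this, fix the positions of the other holes and put dummy spins on their copper sites, which none of these operators reaches. Hence the new energy is at most $\av\E_{\rho'}$. In the same way the mean number of holes erased at this step is at most $2\kappa\av\E_{\rho'}$. Together with (\ref{sep}) this proves the first line of (\ref{tr}).

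For the entropy, note that outcomes differing only by a relabelling act on antisymmetric vectors in the same way, up to a sign. After they are merged, each of the two steps has the form $\rho\mapsto\sum_a\Omega_a\rho\Omega_a^\dagger=\sum_aw_a\rho_a$. The record $a$ is the unlabelled set of positions, spins and outcomes of the erased holes, and $w_a$ is its probability. The isometry $\sum_a\Omega_a\otimes|a\rangle$ preserves entropy, and dephasing the record does not decrease it. By concavity,
\begin{equation}\label{ent}
\mathcal S(\rho)\le\mathcal S(w)+\sum_aw_a\mathcal S(\rho_a)
\le\mathcal S(w)+\mathcal S\Big(\sum_aw_a\rho_a\Big).
\end{equation}
A record is a subset of an alphabet of at most $C|\Lambda|$ symbols. The Gibbs inequality with weights $\eta^{2|a|}$ gives
\begin{equation}\label{rec}
\mathcal S(w)\le2\lambda\sum_aw_a|a|+C|\Lambda|\ln(1+\eta^2).
\end{equation}
This proves the second line of (\ref{tr}).

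Finally, let $\mathcal V$ be the isometry of the whole operation, records included. Let $Z$ indicate that no hole is within $r_0+5$ of $l$. On such configurations the operation neither reads nor changes the spins entering $\Phi_l$, so $(\Phi_l\mathcal V-\mathcal V\Phi_l)Z=0$. The mean value of $\Phi_l$ therefore changes by at most $2\|\Phi_l\|\av{1-Z}^{1/2}$. The same holds for the terms of $H_J$. Summing over $l$ with the Schwarz inequality proves the third line.

\subsection{Low-energy reduction}

We now prove (\ref{main}). By (\ref{red}) and the Gibbs variational principle, we must compare the minima of
\[
\mathcal F(\rho)=e-\mu x+\frac{\av{H_J+H_S+H'}-T\mathcal S(\rho)}{|\Lambda|}
\]
in the two models, with $H'$ omitted in the t-J model. Note that $U^{-1}\le\eta^{2/3}$.

The state with no holes and completely random spins has $\mathcal F\le C\eta^2-T\ln2$. In any state,
\[
\mathcal S\le\lambda\av N+\ln{\rm Tr}\,\eta^N\le(\lambda x+\ln2+5\eta)|\Lambda| .
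\]
With (\ref{rem}), it follows that a minimizer in either model satisfies
\[
e\le C\eta^2+C\eta\lambda x+C\eta^{2/3}\sqrt{xe}.
\]
The last term is at most $e/2+C\eta^{4/3}x$. By (\ref{xe}), on a large torus,
\begin{equation}
e\le C\eta^2\lambda^2,\qquad x\le C\eta\lambda .
\end{equation}

Apply (\ref{tr}) to this minimizer, and apply (\ref{rem}) to whichever of $\rho,\tilde\rho$ is the three-band state. We find
\[
\mathcal F(\tilde\rho)-\mathcal F(\rho)\le
C\lambda^3\big(\delta\eta^2+\delta^{-\gamma}\eta^3+\eta^{5/2}+\eta^{13/6}\big).
\]
Choose $\delta=\eta^{1/(1+\gamma)}$. The estimate holds in both directions, so (\ref{main}) follows for any $\alpha<\min\{1/6,\,1/(1+\gamma)\}$.

\section{Comparison of the two models}

\subsection{Hole density, spin correlations and energy}

Let $x_3(\mu)$ and $x_1(\mu)$ be the equilibrium hole densities of the full three-band model and of the t-J model. At a first-order transition any coexisting value may be taken. Both potentials are concave in $\mu$. Comparing their difference quotients with step $\zeta=\eta^{1+\alpha/2}$, we obtain for $|\mu|\le\eta/2$ and small $\eta$
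\begin{equation}\label{dens}
x_1(\mu-\zeta)-C\zeta\le x_3(\mu)\le x_1(\mu+\zeta)+C\zeta .
\end{equation}
The two equations of state thus coincide on their natural scale $\eta$. The same argument applies to the coefficient of any local spin operator in $H_S$. Its spatial averages in the two models agree within $C\eta^{\alpha/2}$, up to a shift of that coefficient by $\eta^{2+\alpha/2}$.

Now let $T=0$ and $H_S=0$. Fully polarized holes are free fermions with dispersion at most $\tau|{\bf k}|^2$. For small $\mu>0$ the t-J potential $\omega_1$ therefore satisfies
\begin{equation}\label{ferro}
\omega_1(\mu)\le-\frac{\mu^2}{8\pi\tau}+CJ ,
\end{equation}
whereas $|\omega_1|\le CJ$ at nonpositive chemical potential. By concavity,
\[
x_1(\mu)\ge\frac{\mu}{8\pi\tau}-\frac{CJ}\mu,\qquad x_1(-\mu)\le\frac{CJ}\mu .
\]
Given a small $x>0$ with $J/x^2$ bounded, take $\eta$ to be a large fixed multiple of $x$. These bounds and (\ref{dens}) show that both models reach the density $x$ within $|\mu|\le\eta/2$. The ground-state energies per cell at fixed density are the Legendre transforms of the potentials. Hence
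\begin{equation}\label{can}
e_{\rm three\mbox{-}band}(x)=e_0+\mu_0x+e_{t\mbox{-}J}(x)+O(x^{2+\alpha}),
\end{equation}
where $e_{t\mbox{-}J}$ refers to $\tau K+H_J$, and the constant in the error also depends on the bound on $J/x^2$. By (\ref{xe}) the kinetic part of $e_{t\mbox{-}J}$ is at least $cx^2$. The error is therefore of higher order than the energy retained.

\subsection{The hopping integral}

The value of $\tau$ in the Theorem cannot be changed. Take $T=0$, $H_S=0$, $\mu=\eta$ and $J\ll\eta^2$. For any fixed positive hopping integral, (\ref{ferro}) forces $x\ge c\eta$, and then (\ref{xe}) forces $\av K\ge c\eta^2|\Lambda|$. Given two such integrals, use the ground state for the larger as a trial state for the smaller. The two potentials then differ by a fixed multiple of $\eta^2$, so at most one of them satisfies (\ref{main}).

At $\Delta=0$ we have $\tau=t/(4\sqrt3)\simeq0.144t$. This number appears in \cite{BC} as the curvature of the one-hole band on a ferromagnetic background. The nearest-neighbor hopping of the generalized t-J model found there is $t_1\simeq0.18t$, about 25\% larger. Keeping $t_1$ and discarding the other terms of that model therefore leaves an error of leading order. In our limit the longer hops, the spin-dependent hops and the triplet states are all accounted for by using $\tau$ and $\mu_0$.

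\section{Conclusion}

We have proved that the ordinary t-J model, with the parameters (\ref{par}), gives the thermodynamics of the three-band model to leading order at low doping and weak exchange. The comparison covers all states of the three-band model. In this limit it answers both questions left open in \cite{BC}: the corrections are of higher order whatever the magnetic state, and no state outside the singlet description gains energy at leading order. Fixed repulsions $U_p$ and $V$ enter the single-band parameters only through the level shift $2V$.

The result is asymptotic. The exponent $\alpha$ produced by the proof is small, and we have not evaluated the constants. We therefore obtain no numerical error bar at the values of $J/\tau$ typical of real cuprates, and there is no conflict with the additional terms found in \cite{JSW,LTB}. Direct oxygen-oxygen hopping is omitted, as in \cite{BC}. Spectral functions and pairing correlations are not addressed.

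\appendix
\section{Elimination of the $d^{10}$ states}

Here we derive (\ref{red}) and (\ref{rem}). The first step is a local Schrieffer-Wolff transformation of finite order, as in \cite{DFF,BDL,Mi}.

Every local operator is a finite sum of local operators $O_q$ with $[N_0,O_q]=qO_q$. Construct $\Xi=\sum_{j=1}^4U^{-j}\Xi_j$ recursively, taking for $\Xi_j$ the sum of $O_q/q$ over the terms with $q\ne0$ present at order $U^{1-j}$. In particular $\Xi_1=\Gamma-\Gamma^\dagger$. The generator $\Xi$ is anti-Hermitian, has finite range and conserves $N$. It gives
\begin{equation}\label{SW}
\begin{split}
e^\Xi(UN_0+H_{pd}+\Gamma+\Gamma^\dagger)e^{-\Xi}={}&UN_0+H_{pd}+U^{-1}[\Gamma,\Gamma^\dagger]\\
&+U^{-2}H_3+U^{-3}H_4+O(U^{-4}|\Lambda|).
\end{split}
\end{equation}
Here $H_3$ and $H_4$ are sums of bounded, even, finite-range terms, each conserving $N$ and $N_0$. The remainder is bounded in norm by Taylor's formula, because a nested commutator of fixed length has norm $O(|\Lambda|)$. The transformation changes $H_S$ by $O(\eta^2U^{-1}|\Lambda|)$. Both errors are $O(\eta^{8/3})$ per cell, and we drop them.

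Restriction to $N_0=0$ can only raise the potential. For the opposite bound, measure which copper sites are in the state 0 and put an up spin on each of them. A local term that conserves $N_0$ is unaffected on the subspace where its support contains no such site. Its mean value therefore changes by at most a constant times the probability of finding one. So the energy, including the chemical potential term, falls by at least $(U-C)\av{N_0}$. By (\ref{ent}) and (\ref{rec}) the entropy falls by at most $2\lambda\av{N_0}+C\eta^2|\Lambda|$. For small $\eta$ we have $2T\lambda<U-C$. The restriction therefore changes the potential by $O(\eta^3)$.

In the sector $N_0=N=0$, Eq.~(\ref{SW}) is ordinary degenerate perturbation theory. The only spin-dependent processes through order $U^{-3}$ are the four-hop exchanges across one oxygen. The process through a doubly occupied copper site contributes $4/U^3$ to $J$. The process through a doubly occupied oxygen contributes $8/(U^2\cdot2U)$. This is the standard superexchange \cite{ZR} with $J=8/U^3$. Thus $U^{-2}H_3+U^{-3}H_4$ equals $H_J$ plus a constant in this sector.

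Write the hole-free block of each local term as a multilinear polynomial in the spins. The term and this polynomial agree unless a hole lies in their support, and both conserve the number of holes there. Hence, on the whole sector $N_0=0$, the difference between $U^{-2}H_3+U^{-3}H_4$ and $H_J+{\rm const}$ lies between $\pm CU^{-2}N$.

The term of order $U^{-1}$ needs more care. For $N_0=0$,
\[
[\Gamma,\Gamma^\dagger]=-4|\Lambda|+W,\qquad
W=4N_d+\sum_{l\sigma\sigma'}\ \sum_{m,m'\in\av l}p^\dagger_{m'\sigma'}X_l^{\sigma\sigma'}p_{m\sigma},
\]
where $\av l$ is the set of the four oxygens adjacent to $l$. Write $O\simeq O'$ if $|\av{O-O'}|\le C\sqrt{\av N\av{\E_3}}$ in every state. Express $p$ through $u$ and $D$ by (\ref{sos}). Since $\E_3\le CN$, the Schwarz inequality shows that all terms containing $u$ are $\simeq0$, and also $K\simeq0$. By (\ref{DD}), $N_p\simeq12\kappa^2N_d$, that is, $N_d\simeq zN$. Similarly,
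\[
W\simeq4N_d+\kappa^2\sum_lO_l,\qquad
O_l=\sum_{\sigma\sigma'}Y^\dagger_{l\sigma'}X_l^{\sigma\sigma'}Y_{l\sigma},\qquad
Y_{l\sigma}=4D_{l\sigma}+\sum_{l'}D_{l'\sigma},
\]
where $l'$ runs over the four copper neighbors of $l$.

Let $Q$ be the $3\times3$ square centered at $l$, and let $N_Q$ count its copper holes. The operator $O_l$ acts in $Q$, conserves $N_Q$, is invariant under spin rotations, and vanishes for $N_Q=0$. By (\ref{box}), $K_Q$ has no zero mode with $N_Q\ge2$. For $N_Q=1$ the zero modes are the functions invariant under all moves of the hole. Closed tours of the hole in $Q$ generate all even permutations of the other eight sites \cite{Wil}. Two of the eight spins are always equal, so the zero modes form a single ferromagnetic multiplet, as in Nagaoka's theorem \cite{Na}.

The projection of $O_l$ on this multiplet is a number. We evaluate it on the member $\phi$ with all spins down, in which the hole has amplitude $1/3$ on each site. With $|F\rangle$ the hole-free state with all spins down,
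\[
Y_{l\uparrow}\phi=\tfrac83|F\rangle,\qquad
Y_{l\downarrow}\phi=-\tfrac13\Big(4S_l^++\sum_{l'}S^+_{l'}\Big)|F\rangle .
\]
Therefore $\av{\phi,O_l\phi}=(4-32-32)/9=-60\av{\phi,n_l\phi}$. The projection of $O_l+60n_l$ on the kernel of $K_Q$ thus vanishes. Since $K_Q$ is a fixed finite matrix, it has a gap above its kernel, and
\[
|\av{O_l+60n_l}|\le C\sqrt{\av{N_Q}\av{K_Q}} .
\]
Summing over $l$,
\[
W\simeq z(4-60\kappa^2)N=(9z-5)N=-\frac{R+9\Delta}{2R}\,N .
\]
After division by $U$, this is the last term of $\mu_0$ in (\ref{par}). Collecting the constants into $e_0$, and the remaining terms of order $U^{-1}$ and higher into $H'$, we obtain (\ref{red}) and (\ref{rem}).

\end{document}
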